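\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=5.6in,textheight=8.3in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\title[A short proof of the APSS conjectures]{A short proof of the Adamczak--Prochno--Strzelecka--Strzelecki conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof, for all $1\le p,q\le\infty$, of the two-sided estimate for the expected $\ell_p\to\ell_q$ norm of a Gaussian matrix with independent entries of arbitrary variances. One application of the Sudakov--Fernique inequality reduces the problem to a single Gaussian weight for each row and each column. No earlier case of the estimate is used.
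\end{abstract}
\maketitle

\section{Introduction}
Norms of random matrices between sequence spaces have been studied since the work of Bennett, Goodman and Newman \cite{BGN} in 1975. For independent standard Gaussian entries, their order is given by Chevet's inequality \cite{Chevet}, which compares the matrix with two Gaussian vectors, one indexed by the rows and one by the columns. When the variances differ, one asks for a formula in terms of the variances that loses no factor depending on the dimensions.

The spectral norm was understood first. Seginer \cite{Seginer} showed that for centered, independent and identically distributed entries it is governed by the longest row and the longest column. Lata\l a conjectured the same for Gaussian entries with arbitrary variances. After partial results in \cite{Latala,BvH,vH}, this was proved in 2018 by Lata\l a, van Handel and Youssef \cite{LVHY}.

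Gu\'edon, Hinrichs, Litvak and Prochno \cite{GHLP} proposed an extension to $p\le2\le q$, which was confirmed by Lata\l a and Strzelecka \cite{LS}. Adamczak, Prochno, Strzelecka and Strzelecki \cite{APSS} conjectured a formula for all $p,q$, together with a boundedness criterion for infinite matrices. The cases that remained open were settled in November 2026 by Pellegrino and Teixeira \cite{PT}. Our purpose is to prove the whole result by a shorter route.

Let $1\le p,q\le\infty$, with conjugate exponents $p',q'$, and let $B_p^n$ be the unit ball of $\ell_p^n$. For $A=(a_{ij})\in\R^{m\times n}$, put $G_A=(a_{ij}g_{ij})$. The letter $g$, with any indices, denotes independent standard Gaussian variables, and $\gamma_t=(\E|g|^t)^{1/t}$. We write $U\lesssim V$ if $U\le CV$ with an absolute constant $C$, and $U\lesssim_{p,q}V$ if $C$ may depend on $p,q$. The symbol $\asymp$ means that both inequalities hold. For $x\in\R^n$ and $y\in\R^m$, set
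\[
 \sigma_i(x)=\Big(\sum_j a_{ij}^2x_j^2\Big)^{1/2},\qquad
 \tau_j(y)=\Big(\sum_i a_{ij}^2y_i^2\Big)^{1/2},
\]
and
\begin{align*}
 D_1&=\sup_{x\in B_p^n}\norm{(\sigma_i(x))_i}_q,&
 d_i&=\sup_{x\in B_p^n}\sigma_i(x),\\
 D_2&=\sup_{y\in B_{q'}^m}\norm{(\tau_j(y))_j}_{p'},&
 b_j&=\sup_{y\in B_{q'}^m}\tau_j(y).
\end{align*}
By H\"older's inequality, $b_j=\norm{(a_{ij})_i}_{2q/(2-q)}$ if $q<2$, and $b_j=\max_i|a_{ij}|$ if $q\ge2$. Likewise $d_i=\norm{(a_{ij})_j}_{2p/(p-2)}$ if $p>2$, the exponent being $2$ when $p=\infty$. By \emph{duality} we mean the passage from $(A,p,q)$ to $(A^t,q',p')$. It preserves the operator norm and exchanges $D_1$ with $D_2$ and $b$ with $d$.

For a finite nonnegative vector $c$ with nonincreasing rearrangement $c^*$, put $\Lambda(c)=\max_k c_k^*\sqrt{\log(k+1)}$. Since $\E\max_{l\le k}|g_l|\gtrsim\sqrt{\log(k+1)}$, we have
\begin{equation}\label{max}
 \Lambda(c)\lesssim\E\max_k c_k|g_k|.
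\end{equation}

The lower bounds, due to \cite{APSS}, are quickly recalled. Jensen's inequality gives $\E\norm{G_Ax}_q\ge\gamma_1\norm{(\sigma_i(x))_i}_q$. Pairing the $j$-th column of $G_A$ with a vector $y$ that attains $b_j$ produces independent centered Gaussians of variances $b_j^2$, each bounded in modulus by $\norm{G_A}_{p\to q}$. The entries of $G_A$ obey the same bound. Hence, by \eqref{max} and duality,
\begin{equation}\label{lower}
 \E\norm{G_A}_{p\to q}\gtrsim D_1+D_2+\Lambda(b)+\Lambda(d)+\E\max_{i,j}|a_{ij}g_{ij}|.
\end{equation}

\medskip
\noindent\textit{Conjecture 1 of \cite{APSS}.} For all $1\le p,q\le\infty$,
\begin{equation}\label{conj}
 \E\norm{G_A}_{p\to q}\asymp_{p,q}D_1+D_2+L_{p,q},
\end{equation}
where
\[
 L_{p,q}=\begin{cases}
 \E\max_{i,j}|a_{ij}g_{ij}|,&p\le2\le q,\\
 \Lambda(b),&p\le q<2,\\
 \Lambda(d),&2<p\le q,\\
 0,&q<p.
 \end{cases}
\]
\medskip

Note that $L_{p,q}$ is invariant under duality. The existing proof of the upper bound is spread over three papers. The exponents $1$ and $\infty$ are treated in \cite{APSS}. For $p\le2\le q$, the argument of \cite{LS} starts from a bound with a polylogarithmic loss, improves it by localizing on connected subsets of a graph, and ends with a block decomposition. In \cite{PT}, a scheme of the same kind handles $p\le q<2$ and its dual, while $q<p$ is handled by Maurey's factorization and symmetrization. We replace all these steps by two theorems about the quantities
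\[
 R_1=\E\sup_{x\in B_p^n}\norm{(g_i\sigma_i(x))_i}_q,\qquad
 R_2=\E\sup_{y\in B_{q'}^m}\norm{(g_j\tau_j(y))_j}_{p'},
\]
which are exchanged by duality.

\begin{theorem}\label{comparison}
If $1<p\le\infty$ and $1\le q<\infty$, then
\[
 \E\norm{G_A}_{p\to q}\le13(R_1+R_2)+44\big(\sqrt q\,D_1+\sqrt{p'}\,D_2\big).
\]
\end{theorem}

\begin{theorem}\label{weights}
Let $1\le p\le\infty$ and $1\le q<\infty$.
\begin{itemize}
\item[(i)] If $p\le\min\{q,2\}$, then $R_1\lesssim\gamma_qD_1+\Lambda(b)$.
\item[(ii)] If $q<p$, then $R_1\lesssim_{p,q}D_1$.
\item[(iii)] If $2<p\le q$, then $R_1\lesssim_{p,q}D_1+\Lambda(d)$.
\end{itemize}
\end{theorem}

Theorem~\ref{comparison} is an inequality of Chevet type. Its closest predecessor is the work of van Handel \cite{vH}, who introduced $R_1$ for $p=q=2$ and used a Gaussian comparison with the process $\sum_ig_iy_i\sigma_i(x)$. That comparison leaves an error term, which comes from the negative spectrum of the matrix of variances. We avoid any such term by giving each row a sequence of independent Gaussians and letting the ratio $|y_i|/\sigma_i(x)^{q-1}$ decide which of them is used. We have not seen this device elsewhere.

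Theorem~\ref{weights} concerns sums of nonnegative terms. Part (i) is a standard use of convexity and concentration. Part (ii) rests on taking a coordinatewise maximum of test vectors, as in the Nikishin--Pisier factorization theorem \cite{Pisier}. Part (iii) is a union bound over greedily chosen approximations. The greedy step is a variant of the $p$-norm perceptron of Grove, Littlestone and Schuurmans \cite{GLS}, which Zhang \cite{Zhang} used to bound covering numbers, and the telescoping over scales is in the spirit of van Handel's interpolation method \cite{vH2}. These works are sources of ideas only. The proof is given in full, starting from the two classical inequalities stated in Subsection~\ref{sec:tools}.

\begin{theorem}\label{full}
The equivalence \eqref{conj} holds for all $1\le p,q\le\infty$ and all finite real matrices $A$, with constants depending only on $p$ and $q$.
\end{theorem}

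As in \cite{APSS,PT}, the criterion for infinite matrices follows.

\begin{corollary}\label{infinite}
Let $A=(a_{ij})_{i,j\ge1}$ and $1\le p,q\le\infty$. Then $G_A$ is almost surely a bounded operator from $\ell_p$ to $\ell_q$ if and only if the right side of \eqref{conj}, computed for $A_N=(a_{ij})_{i,j\le N}$, is bounded in $N$. Conjecture~2 of \cite{APSS} holds for all $p,q$.
\end{corollary}

The proof also yields the dependence on the exponents conjectured in \cite{LS}. Bednorz, Martynek and Meller \cite{BMM} proposed a candidate proof of this bound by generic chaining, and Dai and Wang \cite{DW} adapted their method to tensors.

\begin{corollary}\label{sharp}
If $1\le p\le2\le q\le\infty$, then
\[
 \E\norm{G_A}_{p\to q}\lesssim\sqrt{\min\{q,\log(em)\}}\,D_1
 +\sqrt{\min\{p',\log(en)\}}\,D_2+\E\max_{i,j}|a_{ij}g_{ij}|.
\]
\end{corollary}

Figure~\ref{fig:regions} shows how the three parts of Theorem~\ref{weights} cover the exponents. The range $p\le2\le q$, and in particular the spectral case, requires only Theorem~\ref{comparison} and Subsection~\ref{sec:columns}.

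\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=5.2cm,y=5.2cm,font=\footnotesize]
 \fill[black!16] (0,0)--(1,1)--(0,1)--cycle;
 \fill[black!6] (.5,0)--(1,0)--(1,1)--(.5,.5)--cycle;
 \fill[black!28] (0,0)--(.5,0)--(.5,.5)--cycle;
 \draw (0,0) rectangle (1,1);
 \draw (0,0)--(1,1) (.5,0)--(.5,.5);
 \node[below] at (0,0) {$0$};
 \node[below] at (.5,0) {$1/2$};
 \node[below] at (1,0) {$1$};
 \node[left] at (0,1) {$1$};
 \node[right] at (1,0) {$1/p$};
 \node[above] at (0,1) {$1/q$};
 \node[align=center] at (.75,.3) {(i)\\ convexity};
 \node[align=center] at (.3,.74) {(ii)\\ random partition};
 \node[align=center] at (.35,.13) {(iii)\\ greedy};
\end{tikzpicture}
\caption{The three estimates for $R_1$. Those for $R_2$ are obtained by reflection in the line $1/p+1/q=1$.}
\label{fig:regions}
\end{figure}

\section{Proof of Theorem \ref{comparison}}
\subsection{Two Gaussian inequalities}\label{sec:tools}
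The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Vershynin} states that two centered Gaussian processes on a countable set satisfy
\begin{equation}\label{SF}
 \E\sup_t\Gamma_t\le\E\sup_t\widetilde\Gamma_t
 \quad\text{if}\quad
 \E(\Gamma_s-\Gamma_t)^2\le\E(\widetilde\Gamma_s-\widetilde\Gamma_t)^2\ \text{ for all }s,t.
\end{equation}
The Gaussian concentration inequality \cite[Theorem 5.6]{BLM} states that if $Z$ is a standard Gaussian vector and $F$ is $\lambda$-Lipschitz for the Euclidean norm, then
\begin{equation}\label{conc}
 \prob\big(F(Z)>\E F(Z)+\lambda t\big)\le e^{-t^2/2}\qquad(t>0).
\end{equation}

\subsection{A comparison on dyadic vectors}
We may assume $A\ne0$, so that $D_1,D_2>0$. Let $X\subset B_p^n$ and $Y\subset B_{q'}^m$ be the countable sets of vectors with all coordinates in $\{0\}\cup\{\pm2^{-k}:k\ge0\}$. Given $x\in B_p^n$, choose $z\in X$ with $|x_j|/2\le z_j\le|x_j|$ for all $j$. Then $x/2$ lies in the box $\prod_j[-z_j,z_j]$, whose vertices belong to $X$. The same applies to $Y$, and so
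\begin{equation}\label{dyadic}
 \norm{G_A}_{p\to q}\le4\sup_{X\times Y}\Gamma,\qquad
 \Gamma(x,y)=\sum_{i,j}a_{ij}g_{ij}y_ix_j.
\end{equation}

For $(x,y)\in X\times Y$ with $y_i\sigma_i(x)\ne0$, define the ratio and the \emph{label} of row $i$ by
\[
 \rho_i(x,y)=\frac{|y_i|}{(\sigma_i(x)/D_1)^{q-1}},\qquad
 k_i(x,y)=\lfloor\log_2\rho_i(x,y)\rfloor.
\]
If $y_i\sigma_i(x)=0$, let $k_i(x,y)=0$. Take new independent standard Gaussians $g_{i,k}$, $i\le m$, $k\in\mathbb Z$, and put
\[
 U_i(x,y)=g_{i,k_i(x,y)}\,y_i\sigma_i(x),\qquad U=\sum_iU_i.
\]
The labels are deterministic, so $U_1,\dots,U_m$ are independent centered Gaussian processes on $X\times Y$. The labels ensure that a change in $y_i$ cannot be cancelled by a change in $\sigma_i(x)$.

\begin{lemma}\label{separation}
If $(x,y),(\bar x,\bar y)\in X\times Y$ and $y_i\ne\bar y_i$, then
\[
 y_i^2\sigma_i(x)^2+\bar y_i^2\sigma_i(\bar x)^2\le5\,\E\big(U_i(x,y)-U_i(\bar x,\bar y)\big)^2.
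\]
\end{lemma}
\begin{proof}
Write $s=y_i\sigma_i(x)$ and $\bar s=\bar y_i\sigma_i(\bar x)$. The expectation equals $s^2+\bar s^2$ if the two labels differ, and $(s-\bar s)^2$ if they agree. We may therefore assume that the labels agree and that $s\bar s>0$. Then $y_i$ and $\bar y_i$ are distinct dyadic numbers of the same sign, say with $|y_i|\ge2|\bar y_i|$. Equality of the labels gives $\rho_i(x,y)<2\rho_i(\bar x,\bar y)$, that is,
\[
 \big(\sigma_i(\bar x)/\sigma_i(x)\big)^{q-1}<2|\bar y_i|/|y_i|\le1.
\]
This forces $q>1$ and $\sigma_i(\bar x)<\sigma_i(x)$. Hence $|s|\ge2|\bar s|$, and
\[
 5(s-\bar s)^2-s^2-\bar s^2=2(2s-\bar s)(s-2\bar s)\ge0.\qedhere
\]
\end{proof}

Let $V$ be the process obtained from the same construction for the dual triple $(A^t,q',p')$, with Gaussians independent of those in $U$. Its $j$-th summand is $x_j\tau_j(y)$ times a standard Gaussian. The difference $y_ix_j-\bar y_i\bar x_j$ vanishes unless $y_i\ne\bar y_i$ or $x_j\ne\bar x_j$, and its square is at most $2(y_i^2x_j^2+\bar y_i^2\bar x_j^2)$. Lemma~\ref{separation} and its dual thus give
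\begin{align*}
 \E\big(\Gamma(x,y)-\Gamma(\bar x,\bar y)\big)^2
 &=\sum_{i,j}a_{ij}^2(y_ix_j-\bar y_i\bar x_j)^2\\
 &\le2\sum_{i:\,y_i\ne\bar y_i}\big(y_i^2\sigma_i(x)^2+\bar y_i^2\sigma_i(\bar x)^2\big)\\
 &\qquad+2\sum_{j:\,x_j\ne\bar x_j}\big(x_j^2\tau_j(y)^2+\bar x_j^2\tau_j(\bar y)^2\big)\\
 &\le10\,\E\big((U+V)(x,y)-(U+V)(\bar x,\bar y)\big)^2.
\end{align*}
By \eqref{SF} and \eqref{dyadic},
\begin{equation}\label{UV}
 \E\norm{G_A}_{p\to q}\le4\sqrt{10}\,\Big(\E\sup_{X\times Y}U+\E\sup_{X\times Y}V\Big).
\end{equation}

\subsection{Removal of the labels}
The ratio $\rho_i$ measures the departure from equality in H\"older's inequality. For this reason, rows with large $|k_i|$ contribute little.

\begin{lemma}\label{labels}
We have $\E\sup_{X\times Y}U\le R_1+2\sqrt{3q}\,D_1$.
\end{lemma}
\begin{proof}
Put $\eta_i=\sup_{k\in\mathbb Z}\max\{|g_{i,k}|-2\sqrt{1+|k|},\,0\}$. A translation in the Gaussian integral shows that $\prob(|g|>t+a)\le e^{-a^2/2}\prob(|g|>t)$ for $t,a\ge0$. Hence
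\[
 \prob(\eta_i>t)\le\prob(|g|>t)\sum_{k\in\mathbb Z}e^{-2(1+|k|)}\le\prob(|g|>t)\qquad(t\ge0).
\]
The $\eta_i$ are independent, so they can be coupled with independent $g_i$ in such a way that $\eta_i\le|g_i|$. It follows that
\begin{equation}\label{eta}
 \E\sup_{x\in B_p^n}\norm{(\eta_i\sigma_i(x))_i}_q\le R_1.
\end{equation}

Fix $(x,y)\in X\times Y$, and write $\theta_i=\sigma_i(x)/D_1$ and $\mu_i=|y_i|\theta_i$. Then $\sum_i\theta_i^q\le1$ and $\sum_i\mu_i\le1$. Consider a row with $\mu_i>0$, and recall that $\log_2s\le s$ for $s>0$. If $\rho_i\le1$, then
\[
 \mu_i|\log_2\rho_i|=\theta_i^q\,\rho_i\log_2(1/\rho_i)\le\theta_i^q.
\]
If $\rho_i>1$, which is possible only for $q>1$, then
\[
 \mu_i|\log_2\rho_i|=|y_i|^{q'}\rho_i^{-1/(q-1)}\log_2\rho_i\le(q-1)|y_i|^{q'}.
\]
As $|k_i|\le1+|\log_2\rho_i|$, we get $\sum_i\mu_i(1+|k_i|)\le2+q\le3q$. By the Cauchy--Schwarz inequality, $\sum_i\mu_i\sqrt{1+|k_i|}\le\sqrt{3q}$. Therefore
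\[
 U(x,y)\le\sum_i|y_i|\sigma_i(x)\big(\eta_i+2\sqrt{1+|k_i|}\big)
 \le\norm{(\eta_i\sigma_i(x))_i}_q+2\sqrt{3q}\,D_1,
\]
and \eqref{eta} finishes the proof.
\end{proof}

By duality, $\E\sup V\le R_2+2\sqrt{3p'}\,D_2$. Since $4\sqrt{10}<13$ and $8\sqrt{30}<44$, Theorem~\ref{comparison} follows from \eqref{UV}.

\section{Proof of Theorem \ref{weights}}
Throughout this section $q<\infty$.

\subsection{The maximum over columns}\label{sec:columns}
\begin{lemma}\label{columns}
Let $Z_j=(Z_{ij})_{i\le m}$, $j\le n$, be standard Gaussian vectors in $\R^m$, with any dependence between them. Then
\[
 \E\max_j\norm{(a_{ij}Z_{ij})_i}_q\lesssim\gamma_qD_1+\Lambda(b).
\]
\end{lemma}
\begin{proof}
Order the columns so that $b_1\ge\dots\ge b_n$. The function
\[
 F_j(z)=\norm{(a_{ij}z_i)_i}_q=\sup_{y\in B_{q'}^m}\sum_ia_{ij}y_iz_i
\]
is $b_j$-Lipschitz, and $\E F_j(Z_j)\le\gamma_q\norm{(a_{ij})_i}_q\le\gamma_qD_1$. Since $b_j\sqrt{\log(j+1)}\le\Lambda(b)$, inequality \eqref{conc} gives, for $t\ge2$,
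\[
 \prob\Big(\max_jF_j(Z_j)>\gamma_qD_1+t\Lambda(b)\Big)\le\sum_{j\ge1}(j+1)^{-t^2/2}\le4\cdot2^{-t^2/2}.
\]
Integrating in $t$ proves the lemma.
\end{proof}

Suppose that $p\le s:=\min\{q,2\}$. Then $\sigma_i(x)^s\le\sum_j|a_{ij}x_j|^s$. For $z\in\R^m$ and $x\in B_p^n\subset B_s^n$, the triangle inequality in $\ell_{q/s}^m$ yields
\begin{equation}\label{vertices}
 \norm{(z_i\sigma_i(x))_i}_q^s\le\sum_j|x_j|^s\norm{(a_{ij}z_i)_i}_q^s\le\max_j\norm{(a_{ij}z_i)_i}_q^s.
\end{equation}
Part (i) now follows from Lemma~\ref{columns} with $Z_1=\dots=Z_n=(g_i)_i$.

\subsection{A random partition of the rows}
Suppose that $q<p\le\infty$. For $I\subset\{1,\dots,m\}$, put $\Phi(I)=\max_{x\in B_p^n}\sum_{i\in I}\sigma_i(x)^q$. Let $I_1,\dots,I_N$ be disjoint sets with maximizers $x^{(1)},\dots,x^{(N)}$, and let $z_j=\max_k|x_j^{(k)}|$. Then $\norm z_p\le N^{1/p}$ and $\sigma_i(x^{(k)})\le\sigma_i(z)$, so
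\begin{equation}\label{disjoint}
 \sum_{k=1}^N\Phi(I_k)\le\sum_i\sigma_i(z)^q\le N^{q/p}D_1^q.
\end{equation}
Fix $t>0$, and let $\delta=\prob(|g|^q>t)$ and $N=\lfloor1/\delta\rfloor\ge1/(2\delta)$. Give each row an independent uniform point of $[0,1)$, and let $I_k$ be the set of rows whose point falls in $[(k-1)\delta,k\delta)$. The sets $I_1,\dots,I_N$ are disjoint, and each is distributed as $I(t)=\{i:|g_i|^q>t\}$. Taking expectations in \eqref{disjoint} gives
\[
 \E\Phi(I(t))\le N^{q/p-1}D_1^q\le2\delta^{1-q/p}D_1^q.
\]
Since $|g_i|^q=\int_0^\infty\one_{\{i\in I(t)\}}\,dt$, we conclude that
\[
 R_1^q\le\int_0^\infty\E\Phi(I(t))\,dt\le2D_1^q\int_0^\infty\prob(|g|^q>t)^{1-q/p}\,dt.
\]
The last integral is finite, which proves part (ii).

\subsection{An increasing approximation}
For the rest of the section suppose that $2<p\le q$ and $A\ne0$. Order the rows so that $d_1\ge\dots\ge d_m$, and normalize $D_1+\sqrt2\Lambda(d)=1$. Set
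\[
 \alpha=p/2,\qquad\beta=q/2,\qquad r=\alpha',\qquad v_i=(a_{ij}^2)_{j\le n},\qquad\lambda_i=2\log(i+1),
\]
so that $1<\alpha\le\beta$, $1<r<\infty$ and $\lambda_i>1$. Let $T$ be the set of nonnegative vectors in $B_\alpha^n$. The substitution $u=(x_j^2)_j$ maps $B_p^n$ onto $T$ and turns $\sigma_i(x)^2$ into $\ip{v_i}u$. Since $\norm{v_i}_r=d_i^2$, the normalization gives
\begin{equation}\label{normal}
 \lambda_i\norm{v_i}_r\le1,\qquad\sum_i\ip{v_i}u^\beta\le1\quad(u\in T).
\end{equation}

We shall approximate the points of $T$ using integer combinations of the vectors
\[
 w_{ik}=(2^{-k}\lambda_i)^{1/r}\lambda_iv_i\qquad(i\le m,\ k\ge1),
\]
which satisfy $\norm{w_{ik}}_r^r\le2^{-k}\lambda_i$. Let $\mathcal W_k$ be the set of $m\times k$ arrays $\nu$ of nonnegative integers. For $\nu\in\mathcal W_k$, put
\[
 |\nu|=\sum_{i,l}\nu(i,l)\lambda_i,\qquad h(\nu)=\sum_{i,l}\nu(i,l)w_{il},\qquad u(\nu)=\big(h(\nu)_j^{\,r-1}\big)_{j\le n}.
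\]
Then $\norm{u(\nu)}_\alpha^\alpha=\norm{h(\nu)}_r^r$. Summing geometric series, we also have
\begin{equation}\label{kraft}
 \sum_{\nu\in\mathcal W_k}e^{-|\nu|}=\prod_{i=1}^m\big(1-(i+1)^{-2}\big)^{-k}\le2^k.
\end{equation}

\begin{lemma}\label{greedy}
Let $K=r2^{r-1}+1$. For each $u\in T$ there are $\nu_k\in\mathcal W_k$, $k\ge1$, with $\sum_k2^{-k}|\nu_k|\le2$, such that the vectors $u_k=u(\nu_k)$ lie in $T$, are coordinatewise nondecreasing in $k$, and satisfy
\begin{equation}\label{approx}
 \lambda_i\ip{v_i}u\le K\big(\lambda_i\ip{v_i}{u_k}+(2^{-k}\lambda_i)^{1/\alpha}\big)\qquad(i\le m,\ k\ge1).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Psi(h)=\ip hu-\norm h_r^r$, so that $\Psi(h)\le\norm h_r-\norm h_r^r\le1$. Let $h_0=0$. Given $h_{k-1}$, choose a vector $z$ of $m$ nonnegative integers that maximizes
\[
 \Psi\Big(h_{k-1}+\sum_iz_iw_{ik}\Big)-2^{-k}\sum_iz_i\lambda_i.
\]
A maximizer exists because $\Psi\le1$. Let $\nu_k$ be $\nu_{k-1}$ with $z$ appended as a new column ($\nu_0$ is empty), and put $h_k=h(\nu_k)$ and $c_k=\sum_iz_i\lambda_i$. The vectors $h_k$, and hence the $u_k$, are nondecreasing.

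Comparison of $z$ with $0$ gives $2^{-k}c_k\le\Psi(h_k)-\Psi(h_{k-1})$. Thus
\[
 0\le\sum_{l\le k}2^{-l}c_l\le\Psi(h_k)\le\norm{h_k}_r-\norm{h_k}_r^r\le1.
\]
It follows that $\norm{h_k}_r\le1$, so $u_k\in T$, and that $\sum_k2^{-k}|\nu_k|=2\sum_l2^{-l}c_l\le2$.

Next compare $z$ with the vector obtained by increasing $z_i$ by one. Using $(s+t)^r-s^r\le r2^{r-1}(s^{r-1}t+t^r)$ for $s,t\ge0$ in each coordinate, we get
\[
 \ip{w_{ik}}u\le\norm{h_k+w_{ik}}_r^r-\norm{h_k}_r^r+2^{-k}\lambda_i
 \le K\big(\ip{w_{ik}}{u_k}+2^{-k}\lambda_i\big).
\]
Division by $(2^{-k}\lambda_i)^{1/r}$ gives \eqref{approx}.
\end{proof}

\subsection{The estimate with ordered row norms}
Put $\xi_i=\min\{g_i^2/4,\lambda_i\}$ and $\kappa=\E\big[(1+|g|)^qe^{g^2/4}\big]<\infty$. We have
\[
 |g_i|^q\le4^\beta\xi_i^\beta+|g_i|^qe^{g_i^2/4-\lambda_i}.
\]
Since $\sum_ie^{-\lambda_i}\le1$ and $\ip{v_i}u\le1$ on $T$, this gives
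\begin{equation}\label{truncate}
 R_1^q\le4^\beta\,\E\sup_{u\in T}\sum_i\xi_i^\beta\ip{v_i}u^\beta+\kappa.
\end{equation}

For $\nu\in\mathcal W_k$, let $F_i(\nu)$ be the event $\{\xi_i^{\beta-1}\ip{v_i}{u(\nu)}^\beta\ge2^{-k}\}$, and set
\[
 S(\nu)=\sum_i\xi_i\one_{F_i(\nu)},\qquad M(\nu)=\sum_i\E\big[e^{\xi_i}\one_{F_i(\nu)}\big].
\]
By independence, $\E e^{S(\nu)}\le\prod_i\big(1+\E[e^{\xi_i}\one_{F_i(\nu)}]\big)\le e^{M(\nu)}$. In view of \eqref{kraft}, the random variable
\[
 W=\sum_{k\ge1}4^{-k}\sum_{\nu\in\mathcal W_k}e^{S(\nu)-M(\nu)-|\nu|}
\]
satisfies $\E W\le1$. Each term is at most $W$, and $\log W\le W$. Hence
\begin{equation}\label{union}
 S(\nu)\le M(\nu)+|\nu|+2k+W\qquad\text{for all }k\ge1\text{ and }\nu\in\mathcal W_k.
\end{equation}

Fix $u\in T$, and take the deterministic sequences $\nu_k,u_k$ from Lemma~\ref{greedy}. We shall use both sides of the elementary inequality
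\begin{equation}\label{geometric}
 \min\{s,1\}\le\sum_{k\ge1}2^{-k}\one_{\{2^{-k}\le s\}}\le2s\qquad(s\ge0).
\end{equation}
Write $t_i=\ip{v_i}u/(2K)$ and $s_i=\xi_i^{\beta-1}t_i^\beta$. Since $\xi_i\le\lambda_i$, $\lambda_it_i\le1$ and $\beta\ge\alpha$,
\[
 \lambda_is_i\le(\lambda_it_i)^\beta\le(\lambda_it_i)^\alpha\le1.
\]
If $2^{-k}\le s_i$, then $(2^{-k}\lambda_i)^{1/\alpha}\le\lambda_it_i$, so \eqref{approx} gives $t_i\le\ip{v_i}{u_k}$, and $F_i(\nu_k)$ occurs. As $s_i\le1$, the left side of \eqref{geometric} and then \eqref{union} yield
\begin{equation}\label{chain}
 \sum_i\xi_i^\beta t_i^\beta=\sum_i\xi_is_i\le\sum_{k\ge1}2^{-k}S(\nu_k)\le\sum_{k\ge1}2^{-k}M(\nu_k)+6+W.
\end{equation}
The $u_k$ increase to some $u_\infty\in T$. Replacing $u_k$ by $u_\infty$ enlarges the event $F_i(\nu_k)$. By the right side of \eqref{geometric} and by \eqref{normal},
\[
 \sum_{k\ge1}2^{-k}M(\nu_k)\le2\sum_i\E\big[e^{\xi_i}\xi_i^{\beta-1}\big]\ip{v_i}{u_\infty}^\beta\le2\kappa.
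\]
Thus \eqref{chain} is at most $2\kappa+6+W$ for every $u\in T$. Inserting this in \eqref{truncate}, we obtain $R_1^q\le(8K)^\beta(2\kappa+7)+\kappa$. This bound depends only on $p$ and $q$, and part (iii) follows by homogeneity.

\section{Proof of Theorem \ref{full} and Corollaries \ref{infinite} and \ref{sharp}}
\begin{proof}[Proof of Theorem \ref{full}]
The lower bound is contained in \eqref{lower}. If $q\ge2$, then $b_j=\max_i|a_{ij}|$. Choosing a largest coefficient in each column and applying \eqref{max}, we get $\Lambda(b)\lesssim\E\max_{i,j}|a_{ij}g_{ij}|$. Consequently,
\begin{equation}\label{bL}
 \Lambda(b)\lesssim L_{p,q}\qquad\text{whenever }p\le\min\{q,2\}.
\end{equation}

Let $p>1$ and $q<\infty$. In each of its three cases, Theorem~\ref{weights} now gives $R_1\lesssim_{p,q}D_1+L_{p,q}$. By duality, $R_2\lesssim_{p,q}D_2+L_{p,q}$. The upper bound in \eqref{conj} follows from Theorem~\ref{comparison}.

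If $p=1$ and $q<\infty$, then $\norm{G_A}_{1\to q}=\max_j\norm{(a_{ij}g_{ij})_i}_q$, and we apply Lemma~\ref{columns} and \eqref{bL}. The case $p>1$, $q=\infty$ is dual to this one. Finally, $\E\norm{G_A}_{1\to\infty}=L_{1,\infty}$ by definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
The norms $\norm{G_{A_N}}_{p\to q}$ are nondecreasing in $N$, and $G_A$ is bounded exactly when their supremum is finite. This supremum is that of a countable family of moduli of jointly Gaussian centered variables. It is therefore finite almost surely if and only if it is integrable \cite[Section 3.1]{LT}. Monotone convergence and Theorem~\ref{full} give the first assertion. For the second, \cite[Proposition 1.2]{APSS} states that Conjecture~1 for a pair $(p,q)$ implies Conjecture~2 for that pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Suppose first that $p>1$ and $q<\infty$. Theorem~\ref{comparison}, Theorem~\ref{weights}(i) and its dual, \eqref{bL}, and the bound $\gamma_t\le\sqrt t$ give
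\begin{equation}\label{sharpest}
 \E\norm{G_A}_{p\to q}\lesssim\sqrt q\,D_1+\sqrt{p'}\,D_2+\E\max_{i,j}|a_{ij}g_{ij}|.
\end{equation}
Here $D_1=\max_j\norm{(a_{ij})_i}_q$ by \eqref{vertices}, and dually $D_2=\max_i\norm{(a_{ij})_j}_{p'}$. In general, apply \eqref{sharpest} to the exponents defined by $q_0=\min\{q,2\log(em)\}$ and $p_0'=\min\{p',2\log(en)\}$. It remains to note that $\norm{G_A}_{p\to q}\le\norm{G_A}_{p_0\to q_0}$, that $\norm\cdot_{q_0}\le e\norm\cdot_q$ on $\R^m$, and that $\norm\cdot_{p_0'}\le e\norm\cdot_{p'}$ on $\R^n$.
\end{proof}

\end{document}
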